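\documentclass{amsart}
\usepackage{amssymb,mathtools,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Consecutive eigenvalue ratios of triangles]{The Triangular Payne--P\'olya--Weinberger Inequality for All Consecutive Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arbon, Mannan, Psenka and Ragavan proved that the first two Dirichlet--Laplacian eigenvalues of a triangle satisfy $\lambda_2/\lambda_1\le 7/3$. We extend this inequality to every ratio $\lambda_{k+1}/\lambda_k$. For $k\ge2$ we prove the sharp bound $\lambda_{k+1}/\lambda_k\le 12/7$, with equality only for $k=3$ and the equilateral triangle. We also show that the ratios tend to $1$ uniformly over all triangles. The main tool is a family of test functions supported in a circular sector, which limits the width of every gap in the spectrum.
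\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda_1<\lambda_2\le\lambda_3\le\cdots$ be the Dirichlet--Laplacian eigenvalues of a bounded plane domain, repeated according to multiplicity. For an equilateral triangle they are proportional to
\[
3,\ 7,\ 7,\ 12,\ 13,\ 13,\ 19,\ \dots
\]
(see \cite{McC}). The two largest ratios of consecutive terms are $7/3$ and $12/7$.

Payne, P\'olya and Weinberger \cite{PPW} showed that $\lambda_{k+1}/\lambda_k\le3$ for every plane domain and every $k$. They conjectured that $3$ can be replaced by the value of $\lambda_2/\lambda_1$ for the disc, which is about $2.539$. Ashbaugh and Benguria \cite{AB} proved this for $k=1$, and Huang, Song, Zhou and Zou \cite{HSZZ} recently proved it for all $k$.

For polygons, the sharp results known to us concern only $k=1$. Antunes and Freitas \cite{AF} and Siudeja \cite{Siu} conjectured that the regular $n$-gon maximizes $\lambda_2/\lambda_1$ among $n$-gons. Siudeja \cite{Siu} treated acute triangles, and Arbon, Mannan, Psenka and Ragavan \cite{AMPR} proved that
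\begin{equation}\label{first}
\lambda_2/\lambda_1\le 7/3\quad\text{for every triangle.}
\end{equation}
Arbon \cite{Arb} gave a computer-assisted proof that equality holds only for equilateral triangles. Deng, Luo and Xie \cite{DLX} settled $n\ge5$, and they report that a proof for $n=4$ has been proposed in an unrefereed manuscript.

Our purpose is to remove the restriction $k=1$ from \eqref{first}, and to find the best constant for the remaining ratios.

\begin{theorem}\label{main}
For every triangle and every $k\ge2$,
\begin{equation}\label{maineq}
\frac{\lambda_{k+1}}{\lambda_k}\le\left.\frac{\lambda_4}{\lambda_3}\right|_{\mathrm{equilateral}}=\frac{12}{7},
\end{equation}
with equality if and only if $k=3$ and the triangle is equilateral. Consequently, by \eqref{first}, every triangle satisfies
\[
\frac{\lambda_{k+1}}{\lambda_k}\le\frac73\qquad\text{for all }k\ge1.
\]
\end{theorem}

The same method gives a bound that improves with $k$ and does not depend on the shape.

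\begin{theorem}\label{decay}
For every triangle and every $k\ge1$,
\[
\frac{\lambda_{k+1}}{\lambda_k}\le\exp\left(\frac{2\pi}{\sqrt{8k-1}}\right).
\]
\end{theorem}

We do not determine the supremum of $\lambda_{k+1}/\lambda_k$ for an individual $k\ne1,3$. The equilateral spectrum suggests the bound $19/13$ for $k\ge4$, and Theorem \ref{decay} confirms this for $k\ge35$.

\section{Proof Outline}\label{outline}

We assume that $\lambda_{k+1}\ge\frac{12}7\lambda_k$ for some $k\ge2$ and look for a contradiction. A test function in a sector shows that so wide a gap can only occur near the bottom of the spectrum. This disposes of all thin triangles, and of all $k\ge4$ for the others. The remaining cases are reduced, by convexity, to computations at a few particular triangles. Only the case $k=3$ near the equilateral triangle needs a separate argument.

As in \cite{AMPR}, the triangle $T$ has diameter $1$ and vertices $(0,0)$, $(1,0)$, $(p,q)$, with $p\ge1/2$ and $q>0$. Its smallest angle $\theta$ is at the origin. We put $\nu=\pi/\theta\ge3$, and we let $\varrho$ be the distance from the origin to the opposite side, viewed as a segment.

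If $T$ is right or obtuse, then $\varrho=\sqrt{p^2+q^2}$. If $T$ is acute, then $\varrho$ is an altitude, $\varrho\ge\cos\theta$, and the shortest side has length $q/\varrho\le2\sin(\theta/2)$. In both cases
\begin{equation}\label{rho}
\varrho\ge 1/2,\qquad \varrho\ge q/\theta .
\end{equation}

We write $j_{\mu,n}$ for the $n$-th positive zero of $J_\mu$. We use two estimates from \cite{FS} and \cite{Siu}. For a triangle with diameter $d$, shortest height $h$, area $A$ and smallest angle $\theta$,
\begin{equation}\label{known}
\lambda_1\ge\pi^2\Bigl(\frac1d+\frac1h\Bigr)^2,\qquad
\lambda_1\ge\frac{\theta j_{\pi/\theta,1}^2}{2A}.
\end{equation}
Each $j_{\mu,n}$ is a concave function of $\mu\ge0$ \cite{Elb}. Since $j_{\mu,n}>\mu$, its derivative is at least $1$. We also use the tabulated values \cite{AS}
\[
j_{6,1}\approx9.9361,\qquad j_{7,1}\approx11.0864,\qquad j_{8,1}\approx12.2251,
\]
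{\small
\[
\begin{array}{c|cccccccc}
\mu&3.5&4&4.5&5&5.5&6&6.5&7\\ \hline
j_{\mu,2}&10.4171&11.0647&11.7049&12.3386&12.9665&13.5893&14.2074&14.8213
\end{array}
\]}%
Every other number below is the value of an elementary expression or a bound for an eigenvalue of an explicit matrix of order at most four.

For triangles that are not thin we use different coordinates. Given $\xi^2+\eta^2<1$, consider the triangle whose squared side lengths are $1-\xi$, $1+\xi$ and $2+2\eta$. Map it affinely onto $\{0<y<x<\pi\}$. Its eigenvalues are then $\pi^2\Lambda_k/(1-\xi^2-\eta^2)$, where $\Lambda_k=\Lambda_k(\xi,\eta)$ are the Dirichlet eigenvalues of the form
\[
Q(u)=\int_{0<y<x<\pi}\bigl((1+\xi)u_x^2+(1-\xi)u_y^2-2\eta u_xu_y\bigr).
\]
Listing the sides of $T$ in increasing order, we assign to $T$ a point with $0\le\xi\le1+2\eta$. Then $T$ is acute exactly when $\eta<0$, and
\begin{equation}\label{coords}
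\cot\theta=\frac{1+\xi+\eta}{\sqrt{1-\xi^2-\eta^2}},\qquad\qquad
\varrho^2\lambda_k=\frac{\pi^2\Lambda_k}{1-\xi}\quad\text{if }\eta<0 .
\end{equation}

The form $Q$ is affine in $(\xi,\eta)$. By Ky Fan's principle, $S_k=\Lambda_1+\dots+\Lambda_k$ is therefore concave. The following points correspond to the equilateral triangle, the 45-45-90 triangle and two labelings of the 30-60-90 triangle, whose spectra are explicit:
\[
\begin{array}{l|l}
\mathsf E=(0,-\frac12)&(\Lambda_1,\dots,\Lambda_4)=\frac43(3,7,7,12)\\[2pt]
\mathsf R=(0,0)&(\Lambda_1,\dots,\Lambda_4)=(5,10,13,17)\\[2pt]
\mathsf H=(\frac12,0)&(\Lambda_1,\dots,\Lambda_4)=\frac23(7,13,19,21)\\[2pt]
\mathsf H'=(\frac35,-\frac25)&(\Lambda_1,\dots,\Lambda_4)=\frac8{15}(7,13,19,21)
\end{array}
\]
We also use $\mathsf O=(0,\frac12)$, which is the 30-30-120 triangle, and the points
\begin{align*}
\mathsf M&=\tfrac49\mathsf H+\tfrac59\mathsf H'=(\tfrac59,-\tfrac29),&
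\mathsf P_1&=\tfrac12\mathsf E+\tfrac12\mathsf R=(0,-0.25),\\
\mathsf P_2&=0.44\mathsf E+0.4\mathsf H+0.16\mathsf R=(0.2,-0.22),&
\mathsf P_3&=0.46\mathsf E+0.54\mathsf M=(0.3,-0.35).
\end{align*}
At the last four points we always bound $S_k$ from below by the corresponding convex combination. For example,
\[
(S_2,S_3,S_4)\ge\tfrac{16}{27}(20,39,60)\quad\text{at }\mathsf M.
\]

Suppose that $\theta>32^\circ$, that is, $\nu<45/8$. By \eqref{coords}, the point $(\xi,\eta)$ lies in the elliptical region
\[
(1+\xi+\eta)^2\le2.57(1-\xi^2-\eta^2).
\]
This region contains the origin. It misses the line $\xi+\eta=\frac12$, because $2.57\cdot\frac78<\frac94$. It also misses the line $4\xi+\eta=2$, on which the left side minus the right side is $0.3225+1.6075\eta+3.293125\eta^2>0$. So the following four areas cover all triangles.
\begin{itemize}
\item Area I: $\theta\le32^\circ$.
\item Area II: $\theta>32^\circ$ and $T$ is right or obtuse. Here $(\xi,\eta)$ lies in the triangle $\mathsf{RHO}$.
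\item Areas III and IV: $\theta>32^\circ$ and $T$ is acute. Here $(\xi,\eta)$ lies in the quadrilateral $\mathsf{ERHM}$. Area IV is the part in the quadrilateral $\mathsf E\mathsf P_1\mathsf P_2\mathsf P_3$, and Area III is the rest.
\end{itemize}

\section{Bounds on Gaps and Eigenvalues}

\subsection{Sector Bound}

The next proposition holds for every index $k$. Its proof rests on the classical principle behind the Temple--Kato and Lehmann--Goerisch bounds \cite{Kato,BG}: if an interval $(\alpha,\beta)$ contains no eigenvalue, then $(\lambda-\alpha)(\lambda-\beta)\ge0$ on the spectrum.

\begin{proposition}\label{sector}
Let $\kappa>1$ and suppose that $\lambda_{k+1}\ge\kappa\lambda_k$. Let $0<s\le\varrho\sqrt{\lambda_k}$. Then $J_{\nu-1}$ has at most one zero in $[s,s\sqrt\kappa]$. Write this zero as $s\kappa^{\tau/2}$, and put $\tau=0$ if there is none. Then
\begin{equation}\label{sectoreq}
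s^2C(\tau)\le(\nu-1)^2+\frac{4\pi^2}{\log^2\kappa},\qquad
C(\tau)=2\int_0^1\kappa^t\sin^2\bigl(\pi(t-\tau)\bigr)\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Put $\mu=\nu-1$. Rescale $T$ so that $\lambda_k=s^2$. In polar coordinates $(r,\varphi)$, the triangle lies in the wedge $W=\{0<\varphi<\theta\}$ and contains the sector $S=W\cap\{r<1\}$.

We first claim that for $s\le s_1<s_2\le s\sqrt\kappa$ the two vectors $(J_\mu(s_i),s_iJ_\mu'(s_i))$ are not parallel. Suppose they are. Since $xJ_\nu(x)=\mu J_\mu(x)-xJ_\mu'(x)$, there is a pair $(A_1,A_2)\ne(0,0)$ such that
\begin{equation}\label{match}
\sum_i A_is_i^2J_\nu(s_i)=0,\qquad \sum_iA_is_iJ_\mu(s_i)=0 .
\end{equation}
On $S$ define
\[
w=\sum_iA_iJ_\nu(s_ir)\sin\nu\varphi,\qquad
\phi=-\Delta w=\sum_iA_is_i^2J_\nu(s_ir)\sin\nu\varphi .
\]
By the first equation in \eqref{match}, $\phi$ is a nonzero element of $H_0^1(S)$, and we extend it by zero. Since $xJ_\nu'+\nu J_\nu=xJ_\mu$, the second equation says that $w_r+\nu w=0$ at $r=1$. Hence setting $w=w(1,\varphi)r^{-\nu}$ for $r>1$ gives a $C^1$ solution of $-\Delta w=\phi$ in $W$, and $\int_W|\nabla w|^2=\int w\phi$.

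Let $g\in H_0^1(T)$ solve $-\Delta g=\phi$. Then $\int|\nabla g|^2=\int g\phi=\int_T\nabla w\cdot\nabla g$. By the Cauchy--Schwarz inequality, $\int g\phi\le\int w\phi$.

On $S$ we have $-\Delta\phi-(s_1^2+s_2^2)\phi+s_1^2s_2^2w=0$. Multiply by $\phi$ and integrate. If $u_n$ are orthonormal eigenfunctions of $T$, we obtain
\[
\sum_n\frac{(\lambda_n-s_1^2)(\lambda_n-s_2^2)}{\lambda_n}\langle\phi,u_n\rangle^2
=\int|\nabla\phi|^2-(s_1^2+s_2^2)\int\phi^2+s_1^2s_2^2\int g\phi\le0 .
\]
No eigenvalue lies in $(s_1^2,s_2^2)$, so every term is nonnegative and must vanish. Thus $\phi$ is a finite combination of eigenfunctions, and is real analytic in $T$. This is impossible, because $\phi$ vanishes on the nonempty open set $T\setminus\overline S$. The claim follows.

Now let $y(t)=J_\mu(s\kappa^{t/2})$ for $0\le t\le1$. It solves
\[
y''+Gy=0,\qquad G(t)=\tfrac14(s^2\kappa^t-\mu^2)\log^2\kappa .
\]
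By the claim, $y$ has at most one zero, and $z=y'/y$ is injective where it is defined. The function $f(t)=\sin\pi(t-\tau)$ vanishes wherever $y$ does. Since $z'=-G-z^2$,
\[
\int_0^1(f'^2-Gf^2)=\int_0^1(f'-zf)^2+\bigl[zf^2\bigr]_0^1 .
\]
If $\tau\in\{0,1\}$, the last term is zero. If $0<\tau<1$, then $z$ takes every value in $(-\infty,z(0)]$ on $[0,\tau)$, and every value in $[z(1),\infty)$ on $(\tau,1]$. Injectivity forces $z(1)>z(0)$. As $f(0)^2=f(1)^2$, the last term is again nonnegative. Thus $\int Gf^2\le\int f'^2=\pi^2/2$, which is \eqref{sectoreq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
We may assume that $\kappa=\lambda_{k+1}/\lambda_k>1$. Take $s^2=\varrho^2\lambda_k$. Triangles tile the plane, so P\'olya's inequality \cite{Pol} gives $\lambda_k\ge4\pi k/A=8\pi k/q$. Also $\lambda_k\ge\pi^2/q^2$. By \eqref{rho},
\[
s^2\ge\max(4k\nu,\nu^2).
\]
If $\nu\ge4k$, then $s^2-(\nu-1)^2\ge2\nu-1\ge8k-1$. If $3\le\nu\le4k$, the same bound holds, because the concave function $4k\nu-(\nu-1)^2$ is at least $8k-1$ at both endpoints. Since $C\ge1$, the theorem follows from \eqref{sectoreq}.
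\end{proof}

For $\kappa=12/7$ we record the outcome in terms of the function
\[
\sigma(\nu)=\begin{cases}
123.5,&3\le\nu<45/8,\\
115+16.5(\nu-45/8),&45/8\le\nu\le8,\\
0.826\bigl((\nu-1)^2+136\bigr),&\nu>8 .
\end{cases}
\]

\begin{corollary}\label{threshold}
If $\lambda_{k+1}\ge\frac{12}7\lambda_k$, then $\varrho^2\lambda_k<\sigma(\nu)$.
\end{corollary}

\begin{proof}
Suppose not. Then \eqref{sectoreq} holds for every $s$ with $s^2\le\sigma(\nu)$. For $\kappa=12/7$ we have $4\pi^2/\log^2\kappa<135.9$ and
\begin{align*}
C(\tau)&=\frac{\kappa-1}{\log\kappa}+(\kappa-1)\frac{2\pi\sin2\pi\tau-\log\kappa\cos2\pi\tau}{4\pi^2+\log^2\kappa}\\
&\approx1.32521+0.11285\sin2\pi\tau-0.00968\cos2\pi\tau .
\end{align*}
So $C>1.2119$ everywhere, $C>1.3155$ on $[0,\frac12]$, and $C$ decreases on $[0.3,0.7]$. Put $\mu=\nu-1$ and $j=j_{\mu,2}$. In each range of $\nu$ we find an admissible $s$ with $s^2C(\tau)>\mu^2+135.9$, which is a contradiction.

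If $\nu\le4.7$ or $\nu>8$, take $s^2=\sigma(\nu)$ and use $C>1.2119$.

If $4.7<\nu<45/8$, take $s=\min(j,11)$. Since $j<12.34<11\kappa^{1/4}$, we have $\tau\in[0,\frac12]$. Concavity gives $j_{3.7,2}>10.676$, and so $j>\mu+6.976$. It remains to note that, for $3.7\le\mu\le4.625$,
\[
1.3155(\mu+6.976)^2-\mu^2>136.2,\qquad 1.3155\cdot121-\mu^2>137.7 .
\]

If $45/8\le\nu\le8$, take $s^2=\sigma(\nu)$. The table of zeros shows that $\sigma>8.25j$ on each interval listed below. Hence $\frac{d}{d\nu}\log(j/s)\ge1/j-8.25/\sigma>0$, and $\tau=2\log(j/s)/\log\kappa$ increases with $\nu$. At $\nu=45/8$ we have $j>11.7$, so $\tau>0.3$. The quotient $(\mu^2+135.9)/\sigma$ decreases with $\nu$. We may therefore evaluate $\tau$ at the right endpoint of each interval, and the quotient at the left endpoint:
\[
\begin{array}{c|ccccc}
\nu&[\frac{45}8,6]&[6,6.5]&[6.5,7]&[7,7.5]&[7.5,8]\\[2pt] \hline
\tau\le&0.424&0.486&0.545&0.602&0.657\\
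C(\tau)\ge&1.385&1.344&1.302&1.265&1.236\\
(\mu^2+135.9)/\sigma\le&1.368&1.328&1.284&1.249&1.221
\end{array}
\]
In each column the bound for $C(\tau)$ exceeds the bound for the quotient.
\end{proof}

\subsection{45-45-90 Bound}

Following \cite{Siu,AMPR}, we transplant eigenfunctions of the 45-45-90 triangle. The functions
\[
\psi_{mn}=\tfrac2\pi(\sin mx\sin ny-\sin nx\sin my),\qquad m>n\ge1,
\]
are orthonormal on $\{0<y<x<\pi\}$. Direct integration shows that the matrix of $Q$ in the basis $\psi_{21},\psi_{31},\psi_{32},\psi_{41}$ is
\begin{equation}\label{matrix}
\diag(5,10,13,17)+\frac1{\pi^2}
\begin{pmatrix}
\frac{128}{9}\eta&-\frac{4096}{175}\xi&\frac{128}{5}\eta&\frac{256}{45}\eta\\[3pt]
-\frac{4096}{175}\xi&0&\frac{4096}{189}\xi&-\frac{8192}{147}\xi\\[3pt]
\frac{128}{5}\eta&\frac{4096}{189}\xi&\frac{1152}{25}\eta&-\frac{256}{7}\eta\\[3pt]
\frac{256}{45}\eta&-\frac{8192}{147}\xi&-\frac{256}{7}\eta&\frac{512}{225}\eta
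\end{pmatrix}.
\end{equation}
For a fixed subspace $X$ of their span, let $U_X(\xi,\eta)$ be the largest eigenvalue of $Q$ restricted to $X$. The function $U_X$ is convex, and
\begin{equation}\label{ritz}
\Lambda_{\dim X}\le U_X .
\end{equation}
For fixed orthonormal functions $\phi_1,\dots,\phi_{k-1}$, Ky Fan's principle gives
\begin{equation}\label{lower}
\Lambda_k\ge S_k-Q(\phi_1)-\dots-Q(\phi_{k-1}),
\end{equation}
and the right side is concave. So a strict inequality between the bounds \eqref{ritz} and \eqref{lower}, in the direction we need, holds on a polygon once it holds at the vertices.

\subsection{Isosceles Bound}

Let $I$ be the isosceles triangle with legs $1$ and base angles $\theta\le\pi/4$. Cut it along its axis. Let $\alpha_1$ be the first Dirichlet eigenvalue of one half. Let $\beta_2$ be the second eigenvalue of that half when the condition on the axis is changed to a Neumann condition.

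Separate odd and even modes. The second odd eigenvalue is at least $\beta_2$, so
\[
\lambda_2(I)=\min(\alpha_1,\beta_2),\qquad\lambda_3(I)\ge\beta_2 .
\]
If $T$ is right or obtuse, it lies in the triangle with vertices $(0,0)$, $(2p,0)$, $(p,q)$, which is congruent to $\varrho I$. For such $T$ we conclude that
\begin{equation}\label{iso}
\varrho^2\lambda_2\ge\min(\alpha_1,\beta_2),\qquad\varrho^2\lambda_3\ge\beta_2 .
\end{equation}

\begin{lemma}\label{isolemma}
If $4\le\nu\le6$, then $\beta_2>123.5$. If $\nu\ge45/8$, then $\min(\alpha_1,\beta_2)\ge\sigma(\nu)$.
\end{lemma}

\begin{proof}
Put $t=\cot^2\theta$. The numbers $a(t)=\alpha_1\cos^2\theta$ and $b(t)=\beta_2\cos^2\theta$ are the corresponding eigenvalues of $\{0<x<1,\ 0<y<x/\sqrt t\}$.

\emph{Step 1: $b(4)\ge136$.} Let $e(x,y)=2x^{-1/2}\sin(2\pi y/x)$. Write a test function as $u=f(x)e+w$, with $w$ orthogonal to $e$ on each vertical segment. On such a segment,
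\[
\int e^2=1,\qquad\int e_x^2=\Bigl(\frac{\pi^2}3+\frac14\Bigr)x^{-2},\qquad
\int u_xe=f'-\int we_x .
\]
Using $(A-B)^2\ge\frac56A^2-5B^2$, we get
\[
\int u_x^2\ge\frac56f'^2-\frac{17.7}{x^2}\int w^2,\qquad
\int u_y^2\ge\frac{4\pi^2}{x^2}\Bigl(f^2+4\int w^2\Bigr).
\]
Since $16\pi^2-17.7>136$, it suffices to prove that
\[
\int_0^1\Bigl(\frac56f'^2+\frac{4\pi^2}{x^2}f^2\Bigr)\ge136\int_0^1f^2
\]
under the single linear constraint $f(6/7)=0$. On $(6/7,1)$ the Rayleigh quotient is at least $\frac56\cdot\frac{49\pi^2}4+4\pi^2>140$. On $(0,6/7)$ it is at least $\frac56\cdot\frac{49}{36}j_{6.9,1}^2$, because $\frac{24}5\pi^2>6.9^2-\frac14$. Concavity gives $j_{6.9,1}>10.97$, so this quantity exceeds $136$.

\emph{Step 2: bounds on $\beta_2$.} The triangle $I$ has coordinates $(0,\eta)$ with $\eta=\cos2\theta$. Let $\Lambda^+=(1-\eta^2)\beta_2/\pi^2$ be the second even eigenvalue of $Q$. The sum $\Lambda_1+\Lambda^+$ is concave in $\eta$, and it equals $18$ at $\eta=0$.

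At $\eta=3/5$ we have $t=4$. There \eqref{known} gives $\Lambda_1\ge5$, and Step 1 gives $\Lambda^+\ge136/(1.25\pi^2)>11.023$. Moreover $\Lambda_1\le Q(\psi_{21})\le5+1.442\eta$ for $\eta\ge0$. Therefore
\begin{equation}\label{beta1}
\beta_2\ge\pi^2\,\frac{13-4.74\eta}{1-\eta^2}\qquad(0\le\eta\le3/5).
\end{equation}
The right side always exceeds $12.55\pi^2>123.5$. This proves the first assertion, and it gives $\beta_2>\sigma$ for $45/8\le\nu\le6$. For $1/2\le\eta\le3/5$ the right side of \eqref{beta1} exceeds $139$, while $6\le\nu<6.78$ and $\sigma<135$.

For $t\ge4$, pull back to the triangle with $t=4$. The form becomes $\int(u_x^2+\frac t4u_y^2)$, and $\int u_y^2\ge4\pi^2\int u^2$. Thus $b(t)\ge136+\pi^2(t-4)$, and
\[
\beta_2\ge96.5+\pi^2/\sin^2\theta\ge96.5+\nu^2>\sigma(\nu).
\]

\emph{Step 3: bounds on $\alpha_1$.} If $\nu>8$, the second inequality in \eqref{known} gives
\[
\alpha_1\ge j_{\nu,1}^2\frac{2\theta}{\sin2\theta}\ge j_{\nu,1}^2\Bigl(1+\frac23\theta^2\Bigr)\ge(\nu+4.22)^2+6.5>\sigma(\nu).
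\]
For smaller $\nu$ we use the concavity of $a(t)$, which is the first eigenvalue of the form $\int(u_x^2+tu_y^2)$ on a fixed triangle. We have $a(1)=5\pi^2$ and $a(3)=28\pi^2/3$. At $\nu=8$ we have $t=3+2\sqrt2$, and \eqref{known} gives $a>141.68$. Hence
\[
\alpha_1\ge\begin{cases}(1+1/t)(27.96+21.38t),&45/8\le\nu\le6,\\
(1+1/t)(39.6+17.5t),&6\le\nu\le8 .\end{cases}
\]
Both expressions are convex increasing functions of $t$ in these ranges, and $t$ is convex in $\nu$. So both are convex in $\nu$. Their tangents at the left endpoints give
\[
\alpha_1\ge115+19(\nu-45/8)\qquad\text{and}\qquad\alpha_1\ge122.8+15.8(\nu-6),
\]
respectively. Each of these bounds is at least $\sigma(\nu)$ in its range.
\end{proof}

\subsection{Equilateral Bound}

We now map $T$ affinely onto the equilateral triangle
\[
D=\{x\in\mathbb R^3:\ x_1+x_2+x_3=0,\ x_1>x_2>x_3>x_1-2\pi\},
\]
equipped with normalized area measure. Put $\omega=e^{2\pi i/3}$ and $\zeta(v)=\bar\omega v_1+v_2+\omega v_3$. Let $Z=\zeta(-i\nabla)$ and $\bar Z=\bar\zeta(-i\nabla)$. Up to a positive factor, the Laplacian of $T$ becomes
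\[
H=Z\bar Z+V,\qquad V=\tfrac12(\bar cZ^2+c\bar Z^2),
\]
for some complex number $c$. Comparing traces and determinants of the coefficient matrices, we find that $a=|c|$ and the eigenvalues $E_k$ of $H$ are
\begin{equation}\label{aE}
a=\frac{\sqrt{(1+2\eta)^2+3\xi^2}}{2+\eta},\qquad E_k=\frac{9\Lambda_k}{8(2+\eta)} .
\end{equation}

An orthonormal basis of eigenfunctions of $Z\bar Z$ is given by Lam\'e's functions (see \cite{McC})
\[
\Psi_n=\frac1{\sqrt6}\sum_{w\in\mathfrak S_3}\sgn(w)e^{i(wn)\cdot x/3}.
\]
Here $n_1>n_2>n_3$ are integers, congruent modulo $3$, with sum zero, and the eigenvalue is $|n|^2/6$. We need the following indices:
\[
\begin{array}{c|cccc}
\text{eigenvalue}&3&7&12&13\\ \hline
n&(3,0,-3)&(5,-1,-4)&(6,0,-6)&(7,-2,-5)\\
&&(4,1,-5)&&(5,2,-7)
\end{array}
\]

Rotation about the centroid of $D$ shows that $\langle V\Psi_n,\Psi_{n'}\rangle=0$ when $n_1\equiv n_1'\pmod3$. For the other entries, write $\Pi(v)=v_1v_2v_3$. If the entries of $v$ have sum zero and are congruent to $1/3$ modulo $1$, then elementary integration gives
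\[
\int_De^{iv\cdot x}=\frac{\zeta(v)}{2\pi^2\Pi(v)},\qquad\Pi(v)=\frac2{27}\Re\bigl(\zeta(v)^3\bigr).
\]
A permutation of $v$ multiplies $\zeta(v)$ by a power of $\omega$, after conjugating it if the permutation is odd. So if $n_1-n_1'\equiv1\pmod 3$, then $\langle V\Psi_n,\Psi_{n'}\rangle=\bar cB$, where
\begin{equation}\label{B}
B=\frac{27}{8\pi^2}\sum_w\sgn(w)\frac{\Re\bigl(zz'(z-z')\bigr)}{\Re\bigl((z-z')^3\bigr)}
=\frac9{8\pi^2}\sum_w\sgn(w)\frac{\Pi(n)-\Pi(n')}{\Pi(wn-n')},
\end{equation}
with $z=\zeta(wn/3)$ and $z'=\zeta(n'/3)$. The modulus of a nonzero entry depends only on the two eigenvalues involved:
{\small
\[
\begin{array}{c|ccccccc}
\text{eigenvalues}&3,7&7,7&7,12&3,13&7,13&12,13&13,13\\ \hline
|B|\approx&1.1129&1.8697&1.0360&0.6232&3.0352&3.4865&0.6105
\end{array}
\]}%
The second value is $B_0=59049/(3200\pi^2)$. It governs the splitting of the double eigenvalue $7$, which was computed in \cite{LR,Arb}.

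\begin{lemma}\label{equi}
If $0<a\le3/8$ and $E_3\ge5.98$, then $E_4<\frac{12}7E_3$.
\end{lemma}

\begin{proof}
\emph{Step 1: $E_4\le12-5a^2$.} Let $X$ be the sum of the eigenspaces for $3$ and $7$. On $X$ the Rayleigh quotient of $H$ is at most
\[
7+1.87a+\tfrac14\cdot2(1.113a)^2<7.8 .
\]
Let $\Psi=\Psi_{(6,0,-6)}$. The projection of $V\Psi$ onto the eigenspace for $13$ has norm at least $\sqrt2\cdot3.4864a>4.93a$. Let $\Phi$ be the unit vector opposite to this projection, and put $\chi=\sqrt{1-a^2}\,\Psi+a\Phi$. Then
\[
\langle H\chi,\chi\rangle\le12+a^2-9.86a^2\sqrt{1-a^2}+0.611a^3\le12-7.9a^2 .
\]
The projection of $H\chi$ onto $X$ equals that of $V\chi$. Its norm is at most
\[
\sqrt2\cdot1.037a+a^2\sqrt{3.036^2+2\cdot0.624^2}\le2.66a .
\]
Since $2.9a^2(12-5a^2-7.8)>(2.66a)^2$, the Rayleigh quotient is at most $12-5a^2$ on the four-dimensional space $X\oplus\mathbb C\chi$.

\emph{Step 2: an approximate eigenfunction.} Choose a real unit vector $\psi$ in the eigenspace for $7$ with $\langle V\psi,\psi\rangle=B_0a$. Then $V\psi=\Re(\bar cZ^2\psi)$, and so
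\[
\|V\psi\|^2\le\tfrac12a^2\bigl(\|Z^2\psi\|^2+|\langle\bar Z^2\psi,Z^2\psi\rangle|\bigr).
\]
The gradient of $\psi$ has a fixed direction along each side of $D$. By Green's formula, the Hessian determinant of $\psi$ therefore has integral zero. This gives $\|Z^2\psi\|^2=\|Z\bar Z\psi\|^2=49$.

For the second term, note that
\[
\bar z^2\bar z'^2(z-z')=-7\,\overline{zz'(z-z')}\qquad\text{when }|z|^2=|z'|^2=7 .
\]
The computation leading to \eqref{B} then gives $|\langle\bar Z^2\Psi_n,Z^2\Psi_{n'}\rangle|=14B_0$ for $n=(5,-1,-4)$ and $n'=(4,1,-5)$. The other three such products in this eigenspace vanish by rotational symmetry. Hence $|\langle\bar Z^2\psi,Z^2\psi\rangle|\le7B_0$. With $m=\langle H\psi,\psi\rangle=7+B_0a$, we obtain
\begin{equation}\label{variance}
\|(H-m)\psi\|^2\le\bigl(24.5+3.5B_0-B_0^2\bigr)a^2<27.55a^2 .
\end{equation}

\emph{Step 3.} Suppose that $E_4\ge\frac{12}7E_3$. Then $10.25\le E_4\le12-5a^2$, and $H$ has no eigenvalue in $(\frac7{12}E_4,E_4)$. Thus $\langle(H-\frac7{12}E_4)\psi,(H-E_4)\psi\rangle\ge0$. By \eqref{variance},
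\[
F(E_4)<27.55a^2,\qquad\text{where }F(E)=\bigl(m-\tfrac7{12}E\bigr)(E-m).
\]
On the other hand,
\begin{align*}
F(10.25)-27.55a^2&\ge(1.02+1.869a)(3.25-1.87a)-27.55a^2,\\
a^{-1}\bigl(F(12-5a^2)-27.55a^2\bigr)&\ge(1.869+2.916a)(5-1.87a-5a^2)-27.55a .
\end{align*}
Both right sides are concave in $a\ge0$ and positive at $a=0$. At $a=3/8$ they exceed $0.5$ and $0.3$, respectively. So $F>27.55a^2$ at both ends of the interval containing $E_4$. Since $F$ is concave, this is a contradiction.
\end{proof}

\section{Proofs in Each Area}

We now prove Theorem \ref{main}. Throughout this section we suppose that
\begin{equation}\label{gap}
\lambda_{k+1}\ge\tfrac{12}7\lambda_k\qquad\text{for some }k\ge2 .
\end{equation}
By Corollary \ref{threshold}, $\varrho^2\lambda_k<\sigma(\nu)$.

\subsection{Area I}

Here $\nu\ge45/8$, and we show that already $\varrho^2\lambda_2\ge\sigma(\nu)$. If $T$ is right or obtuse, this follows from \eqref{iso} and Lemma \ref{isolemma}.

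If $T$ is acute, we use that it lies in the sector of radius $1$ and angle $\theta$. This gives
\[
\sqrt{\lambda_2}\ge\min(j_{\nu,2},j_{2\nu,1})\ge\min(\nu+7.46,\,2\nu+4.22)=\nu+7.46 .
\]
Since $\varrho\ge\cos\theta\ge1-\pi^2/(2\nu^2)$, it follows that $\varrho\sqrt{\lambda_2}\ge\nu+5.4$. Finally, $(\nu+5.4)^2>\sigma(\nu)$ for all $\nu\ge45/8$. So \eqref{gap} cannot hold in Area I.

\subsection{Area II}

Here $4\le\nu<45/8$. By \eqref{iso} and Lemma \ref{isolemma}, $\varrho^2\lambda_3>123.5$. Hence $k=2$.

Let $X$ be spanned by $\psi_{21}$, $\psi_{31}$ and $(5\psi_{32}+2\psi_{41})/\sqrt{29}$. By \eqref{matrix}, the matrix of $Q$ on $X$ is, after rounding,
\[
\begin{pmatrix}
5+1.4410\eta&-2.3715\xi&2.6224\eta\\
-2.3715\xi&10&-0.0583\xi\\
2.6224\eta&-0.0583\xi&13.5517+1.5012\eta
\end{pmatrix}.
\]
We have $\Lambda_3\le U_X$ and $\Lambda_2\ge L:=S_2-Q(\psi_{21})$.

At $\mathsf O$ the half triangle is the 30-60-90 triangle, so $\alpha_1=112\pi^2/9<123.5<\beta_2$. Hence $\Lambda_2=28/3$ there, while \eqref{known} gives $\Lambda_1\ge(13+4\sqrt3)/4$. Together with the explicit spectra at $\mathsf R$ and $\mathsf H$, this yields
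\[
\begin{array}{c|ccc}
&\mathsf R&\mathsf H&\mathsf O\\ \hline
U_X\le&13.56&13.56&14.51\\
L\ge&10&8.33&8.59
\end{array}
\]
The convex function $U_X-\frac{12}7L$ is negative at these three points, and so on the whole triangle $\mathsf{RHO}$. Thus $\Lambda_3<\frac{12}7\Lambda_2$, and \eqref{gap} cannot hold in Area II.

\subsection{Area III}

We first show that $k=3$, working on the whole quadrilateral $\mathsf{ERHM}$ so that the argument also applies to Area IV. Since $123.5<12.52\pi^2$, Corollary \ref{threshold} and \eqref{coords} give
\begin{equation}\label{acute}
\Lambda_k<12.52(1-\xi).
\end{equation}
Let $Y$ be spanned by $\psi_{21},\psi_{31},\psi_{32}$. Then $\Lambda_3\le U_Y$. By \eqref{lower}, $\Lambda_2\ge L_2$ and $\Lambda_4\ge L_4$, where
\begin{align*}
L_2&=S_2-Q\Bigl(\frac{4\psi_{21}+\psi_{31}}{\sqrt{17}}\Bigr)\approx S_2-5.2941+1.1160\xi-1.3562\eta,\\
L_4&=S_4-Q(\psi_{21})-Q(\psi_{31})-Q(\psi_{32})\approx S_4-28-6.1099\eta .
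\end{align*}
At the four vertices we find
\[
\begin{array}{c|cccc}
&\mathsf E&\mathsf R&\mathsf H&\mathsf M\\ \hline
U_Y\le&10.93&13&13.40&12.75\\
L_2\ge&8.71&9.70&8.59&7.47\\
L_4\ge&13.72&17&12&8.91
\end{array}
\]
In every column $U_Y<\frac{12}7L_2$ and $L_4>12.52(1-\xi)$. By convexity, both inequalities hold on $\mathsf{ERHM}$. The first excludes $k=2$. The second, with \eqref{acute}, excludes $k\ge4$.

For $k=3$ we use the concave lower bound $\Lambda_3\ge L_3$, where
\[
L_3=S_3-Q(\psi_{21})-Q\Bigl(\frac{5\psi_{31}+\psi_{41}}{\sqrt{26}}\Bigr)\approx S_3-15.2692+2.1717\xi-1.4499\eta .
\]
It satisfies
\begin{equation}\label{L3}
\begin{array}{c|ccccccc}
&\mathsf E&\mathsf P_1&\mathsf P_2&\mathsf P_3&\mathsf R&\mathsf H&\mathsf M\\ \hline
L_3\ge&8.12&10.42&10.33&8.79&12.73&11.81&9.37
\end{array}
\end{equation}

Area III is covered by the pentagon $\mathsf R\mathsf H\mathsf M\mathsf P_3\mathsf P_2$ and the triangle $\mathsf R\mathsf P_1\mathsf P_2$. At each vertex of the pentagon we have $L_3>12.52(1-\xi)$. So the same is true on the pentagon, contradicting \eqref{acute}.

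At each vertex of the triangle we have $L_3>10.3$, and the largest eigenvalue of the matrix \eqref{matrix} is less than $17.3$. On this triangle, therefore,
\[
\Lambda_4<17.3<\tfrac{12}7\cdot10.3<\tfrac{12}7\Lambda_3 .
\]
So \eqref{gap} cannot hold in Area III.

\subsection{Area IV}

We have just seen that $k=3$. By \eqref{aE}, the set $\{a\le3/8\}$ is convex. It contains $\mathsf E,\mathsf P_1,\mathsf P_2,\mathsf P_3$, where $a$ is $0$, $2/7$, less than $0.371$, and $4/11$, respectively. By \eqref{L3}, we have
\[
L_3\ge5.98\cdot\tfrac89(2+\eta)
\]
at these four points, and hence on their convex hull. So $a\le3/8$ and $E_3\ge5.98$ throughout Area IV.

By Lemma \ref{equi}, assumption \eqref{gap} now forces $a=0$. This means that $T$ is equilateral, in which case $\lambda_4/\lambda_3=12/7$. The proof of Theorem \ref{main} is complete.

\end{document}
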